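\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{convention}[subsubsection]{Convention}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zbar}{\overline{\mathbb{Z}}_p}
\newcommand{\Qbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
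\newcommand{\rbar}{{\bar\rho}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}
\title{Sen theory and deformations of $p$-adic Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finite extension of $\Qp$. We prove that two $p$-adic representations of $G_K$ have the same Sen polynomial if and only if, over a finite extension of $K$, they are members of a connected analytic family with constant Sen polynomial. There is no hypothesis on $p$, $K$, the rank or the weights. When $p$ exceeds the rank, such a family joins every representation to a sum of induced characters already over $K$. In particular, a Hodge-Tate representation with regular weights then deforms, through Hodge-Tate representations, to a potentially crystalline one.
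\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines what the Sen polynomial remembers about a Galois representation, up to deformation and finite base change. The results are in \S\ref{s11}. They rest on an estimate for the Sen weights of congruent representations, which we explain in \S\ref{s12}.

\subsection{Fibres of the Sen map}\label{s11}

Let $K/\Qp$ be a finite extension, and let $C$ be the completion of $\overline K$. Sen \cite{Sen80} showed that a semi-linear $C$-representation of $G_K$ is determined by one linear operator. Gao \cite{Gao22}, proving a conjecture of Min-Wang \cite{MW}, identified this operator with the one which classifies rational Hodge-Tate prismatic crystals on $\cO_K$. Thus these crystals are equivalent to the \emph{nearly Hodge-Tate} $C$-representations. Geometric explanations and generalizations are now available, cf.\ \cite{BL22,AHLB,ALRS}.

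These results describe the target of the functor $V\mapsto C\otimes_{\Qp}V$. We study its \emph{fibres}. They are large, so one cannot hope to recover $V$. One can ask instead whether any two points of a fibre can be deformed into each other, and whether a Hodge-Tate representation can always be deformed into a de Rham one.

\begin{notation}
Let $D=[K:\Qp]$.
\begin{enumerate}
\item A continuous $\rho:G_K\to\GL_n(\Zbar)$ has a Sen operator $\Theta_\sigma$ for each embedding $\sigma:K\to\Qbar$. Let $P_{\rho,\sigma}$ be its characteristic polynomial. We call $P_\rho=(P_{\rho,\sigma})_\sigma$ the \emph{Sen polynomial}, and its roots the \emph{Sen weights}.
\item For $\rbar:G_K\to\GL_n(\Fbar)$, let $X_\rbar$ be the rigid generic fibre of the framed deformation ring. By \cite{Sen93}, the $nD$ coefficients of the Sen polynomial are analytic functions on $X_\rbar$. Let $X_\rbar(P)$ be the closed subspace on which the Sen polynomial equals $P$.
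\end{enumerate}
\end{notation}

\begin{defn}
Write $\rho\sim\rho'$ if $\rho$ and $\rho'$ lie on the same connected component of some $X_\rbar(P)$. Call $\rho$ \emph{monomial} if $\rho[1/p]$ is a direct sum of representations induced from characters of open subgroups.
\end{defn}

Our main result says that the Sen polynomial is the only deformation invariant which survives every finite base change.

\begin{theorem}\label{thmA}
Let $\rho,\rho':G_K\to\GL_n(\Zbar)$ be continuous. Then $P_\rho=P_{\rho'}$ if and only if $\rho|_{G_L}\sim\rho'|_{G_L}$ for some finite extension $L/K$.
\end{theorem}

Some base change is necessary, since $\det\rho$ restricted to inertia is locally constant on $X_\rbar(P)$. Over $K$ itself we prove the following.

\begin{theorem}\label{thmB}
Let $\rbar:G_K\to\GL_n(\Fbar)$ be semisimple, and let $P$ be arbitrary.
\begin{enumerate}
\item If $p>n$, every connected component of $X_\rbar(P)$ contains a monomial representation.
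\item If $H^2(G_K,\operatorname{ad}\rbar)=0$, then for any $p$, every irreducible component of $X_\rbar(P)$ contains a monomial representation.
\end{enumerate}
\end{theorem}

Every representation over $\Qbar$ has a $\Zbar$-lattice with semisimple reduction, so (1) applies to all representations of rank less than $p$.

\begin{cor}\label{corHT}
Let $V$ be a Hodge-Tate representation of $G_K$ over $\Qbar$ of rank $n$, with $n$ distinct weights at each embedding.
\begin{enumerate}
\item If $p>n$, then $V$ belongs to a connected family of Hodge-Tate representations of $G_K$ which has a potentially crystalline member.
\item For any $p$, and any Hodge-Tate $V'$ with the same weights, $V$ and $V'$ belong to one connected family of Hodge-Tate representations over a finite extension of $K$.
\end{enumerate}
\end{cor}
\begin{proof}
A Sen operator with distinct integer eigenvalues is semisimple, so all points of the fibre are Hodge-Tate. A Hodge-Tate character is potentially crystalline, and hence so is a monomial Hodge-Tate representation.
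\end{proof}

\begin{cor}
Let $\rho,\rho':G_K\to\GL_n(\Zp)$ be representations whose Sen operators have distinct eigenvalues. Then $C\otimes\rho\simeq C\otimes\rho'$ if and only if $\rho|_{G_L}\sim\rho'|_{G_L}$ for some finite $L/K$. If both are nearly Hodge-Tate, this holds exactly when their rational Hodge-Tate prismatic crystals are isomorphic.
\end{cor}
\begin{proof}
A $C$-representation is determined by the conjugacy class of its Sen operator \cite[Thm.~7]{Sen80}. Now use Thm.~\ref{thmA} and the equivalence of \cite{Gao22}.
\end{proof}

\begin{remark}
We compare these statements with earlier work.
\begin{enumerate}
\item B\"ockle-Iyengar-Pa\v{s}k\=unas determined the components of the whole space $X_\rbar$ \cite{BIP1}. Crystalline points are Zariski dense in it \cite{Che13,Nak14,BIP2}; see also \cite{HS} for potentially crystalline points of fixed weight. These results do not control an individual fibre $X_\rbar(P)$. Its equations are unbounded functions, so they do not lie in the deformation ring.
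\item Cor.~\ref{corHT}(1) is modelled on Simpson's theorem that a complex local system on a smooth projective variety deforms to a variation of Hodge structure \cite{Sim92}. The proofs are unrelated.
\item Thm.~\ref{thmA} contains a Sen-theoretic counterpart, valid for all representations, of the \emph{potential diagonalizability} of \cite[\S1.4]{BGGT}. That notion requires the family to consist of potentially crystalline representations; see \cite{BLL} for recent progress. Our families need not be de Rham, and we do not prove potential diagonalizability in that sense.
\item We do not determine the set of components of $X_\rbar(P)$ over $K$ itself. It is natural to ask whether they are distinguished by the determinant on inertia.
\end{enumerate}
\end{remark}

\subsection{Sen weights of congruent representations}\label{s12}

Let $v$ be the valuation with $v(p)=1$. If a character takes a value $1+y$ with $v(y)=\delta$ small, its Sen weights are typically of size $|\log(1+y)|\approx\delta^{-1}$. The next theorem says that a fixed congruence disturbs weights of this size by a lower order term.

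\begin{theorem}\label{thmC}
Fix a finite extension $L/\Qp$, an integer $n\geq1$ and $\varepsilon>0$. There are $c,\delta_0>0$ with the following property. Let $0<\delta\leq\delta_0$, and let $\rho,\rho':G_L\to\GL_n(\Zbar)$ be continuous representations such that
\[
v(\rho(g)-1)\geq\delta,\qquad v(\rho'(g)-\rho(g))\geq\varepsilon\qquad\text{for all }g\in G_L.
\]
Then for each $\sigma$, every root of $P_{\rho,\sigma}$ is within distance $c\,\delta^{-(1-1/n)}$ of a root of $P_{\rho',\sigma}$, and conversely.
\end{theorem}

We use this as one uses Rouch\'e's theorem. Let $Y$ be a family of sums of induced characters in which all $nD$ Sen weights vary. If $Y$ is moved inside $X_\rbar$ by a bounded amount, then no point of its intersection with $X_\rbar(P)$ can escape to the boundary. When $X_\rbar$ is a ball, the translates of $Y$ cover it, and Thm.~\ref{thmB}(2) follows. In the obstructed case we use a Demushkin presentation
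\[
a^q[a,b][g_1,g_2]\cdots[g_{D-1},g_D]=1.
\]
The generators $g_i$ supply exactly the parameters needed for $Y$, and the pair $(a,b)$ absorbs the relation.

This reduces Thm.~\ref{thmA} to sums of characters. Two such sums may have the same Sen polynomial and yet distribute the weights differently among their summands. To connect them, we show that the exponent in Thm.~\ref{thmC} is attained in rank two at suitable finite order twists. There, a very small off-diagonal perturbation compensates for any bounded change of the diagonal weights.

\subsection{Structure of the paper}
Thm.~\ref{thmC} is proved in \S\ref{sec2}. In \S\ref{sec3} we turn it into a continuation principle and treat the unobstructed case. In \S\ref{sec4} we treat the obstructed case and finish the proof of Thm.~\ref{thmB}. In \S\ref{sec5} we exchange Sen weights between two characters and prove Thm.~\ref{thmA}.

\subsection{Notations and conventions}

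\begin{convention}
Coefficients lie in a finite extension $E/\Qp$, with ring of integers $\cO$ and uniformizer $\varpi$. We enlarge $E$ freely. Points of rigid spaces are $\Qbar$-points, and ``connected'' and ``irreducible'' are meant geometrically. We put $|x|=p^{-v(x)}$. The valuation of a matrix or tuple is the least valuation of an entry. Commutators are $[x,y]=x^{-1}y^{-1}xy$, and subgroups of profinite groups are closed.
\end{convention}

\begin{notation}\label{notabeta}
The cyclotomic character $\chi_p$ has weight $1$, and the reciprocity map is normalized so that $\chi_p$ is the norm on units. For a continuous homomorphism $\phi:G_L\to\Qbar$, define numbers $\beta_\sigma(\phi)$ by
\[
\phi(u)=\sum_{\sigma:L\to\Qbar}\beta_\sigma(\phi)\,\sigma(\log u),\qquad u\in\cO_L^\times.
\]
By Tate's computation for characters (cf.\ \cite[Ch.~III, Appendix]{Ser68}), a character $\chi$ has Sen weights $\beta_\sigma(\log\chi)$, and $\smat{1&\phi\\0&1}$ has Sen operators $\smat{0&\beta_\sigma(\phi)\\0&0}$.
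\end{notation}

\section{Sen weights of congruent representations}\label{sec2}

In this section, we run the Tate-Sen method with losses that tend to zero along the cyclotomic tower. Thm.~\ref{thmC} then follows from a congruence between traces.

\subsection{Decompletion with small loss}

\begin{notation}\label{notagood}
Call a finite extension $L/\Qp$ \emph{good} if $\mu_{2p}\subset L$ and $L_\infty=L(\mu_{p^\infty})$ is totally ramified over $L$. Every finite extension of $\Qp$ lies in a good one. For good $L$, let $q=\#\mu_{p^\infty}(L)$ and $L_j=L(\mu_{qp^j})$, so that $[L_j:L]=p^j$. Let $\gamma$ be a topological generator of $\Gal(L_\infty/L)$. Let $R_j:\widehat L_\infty\to L_j$ be Tate's normalized trace \cite[\S3.1]{Tat67}.
\end{notation}

Item (3) below adapts the argument used on the kernel of $\psi$ in \cite{CC98}.

\begin{lemma}\label{lemtrace}
Let $L$ be good. There are constants $c_1$ and $m_0$ such that:
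\begin{enumerate}
\item the different of $L_m/L$ has valuation at least $m-c_1$, for all $m\ge0$;
\item $v(R_mx)\geq v(x)-c_1p^{-m}$ for all $m\geq0$;
\item for $m\geq m_0$, the map $\gamma-1$ is bijective on $\ker R_m$, and there $v((\gamma-1)^{-1}x)\geq v(x)-c_1p^{-m}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e$ be the absolute ramification index of $L$. By local class field theory, consecutive upper ramification breaks of $L_\infty/L$ eventually differ by $e$. Hence the lower break of $\gamma^{p^k}$ is
\[
i_k=ep^{k+1}/(p-1)+O(1).
\]
The different of $L_{j+1}/L_j$ therefore has valuation $(p-1)(i_j+1)/(ep^{j+1})=1+O(p^{-j})$. Consequently $v(\Tr_{L_{j+1}/L_j}x)\geq v(x)+1-O(p^{-j})$. Summing over $j$ gives (1) and (2).

Fix $k$ with $i_k/e>p^k/(p-1)$, and put $\gamma'=\gamma^{p^k}$. For $j\geq k$ and $0\ne x\in L_j$,
\[
v(\gamma'x-x)\geq v(x)+i_k/(ep^j)>v(x)+p^{k-j}/(p-1).
\]
Let $\zeta_j$ be a root of unity of order $qp^{j+1}$. Then $\eta=\gamma'(\zeta_j)/\zeta_j\in L_j$ has order $p^{j+1-k}$. For $1\leq i\leq p-1$ we have $v(\eta^i-1)=p^{k-j}/(p-1)$ and
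\[
(\gamma'-1)(\zeta_j^ix)=\zeta_j^i\bigl((\eta^i-1)x+\eta^i(\gamma'x-x)\bigr).
\]
So $\gamma'-1$ is bijective on $\zeta_j^iL_j$, and it raises valuations by exactly $p^{k-j}/(p-1)$.

Any $x\in\ker R_m$ is the convergent sum $\sum_{j\geq m}\sum_{i=1}^{p-1}\zeta_j^iR_j(\zeta_j^{-i}x)$. Together with (2), this proves (3) for $\gamma'$ and $m\geq k$. Finally, $(\gamma-1)^{-1}=(1+\gamma+\dots+\gamma^{p^k-1})(\gamma'-1)^{-1}$.
\end{proof}

Give $C\otimes_{\Qp}E$ the tensor product valuation. Since $E$ has an orthogonal basis over $\Qp$, the bounds above persist after tensoring with $E$.

\begin{lemma}\label{lemdescent}
Let $m\geq m_0$ and $\kappa=c_1p^{-m}$.
\begin{enumerate}
\item Let $h\mapsto U_h$ be a continuous cocycle of $G_{L_\infty}$ in $\GL_n(C\otimes E)$, with $v(U_h-1)\geq\alpha>0$ for all $h$. For any $0<\alpha'<\alpha$ there is $M$ with $v(M-1)\geq\alpha'$ and $M^{-1}U_hh(M)=1$ for all $h$.
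\item Let $G\in\GL_n(\widehat L_\infty\otimes E)$ satisfy $v(R_mG-1)\geq4\kappa$ and $v(G-R_mG)\geq\alpha\geq4\kappa$. Then there is $M\in\GL_n(\widehat L_\infty\otimes E)$ with $v(M-1)\geq\alpha-\kappa$ such that $G'=M^{-1}G\gamma(M)$ has entries in $L_m\otimes E$ and $v(G'-1)\geq4\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) is almost \'etale descent \cite[\S3.2]{BC08}. The constant in the first Tate-Sen axiom can be taken arbitrarily small by \cite[\S3.2]{Tat67}.

For (2), solve $(1-\gamma)W=G-R_mG$ with $v(W)\geq\alpha-\kappa\ge3\kappa$. Expanding gives
\[
(1+W)^{-1}G\,\gamma(1+W)=R_mG+Z,\qquad v(Z)\geq\alpha+2\kappa.
\]
Both $R_mZ$ and $Z-R_mZ$ have valuation at least $\alpha+\kappa$. So the new matrix satisfies the hypotheses with $\alpha+\kappa$ in place of $\alpha$. Iterate and pass to the limit.
\end{proof}

\subsection{A congruence between traces}

The following is a twisted form of the cyclic word argument behind the congruences for ghost components of Witt vectors.

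\begin{lemma}\label{lemneck}
Let $G,G'\in\mathrm{M}_n(L_m\otimes E)$ satisfy $v(G)\geq0$ and $v(G'-G)\geq\varepsilon/2$. Put $A=G\gamma(G)\cdots\gamma^{p^m-1}(G)$, and define $A'$ likewise. Then
\[
v(\tr A'^{\,\ell}-\tr A^\ell)\geq m-c_2\qquad\text{for all }\ell\geq1,
\]
where $c_2$ depends only on $L$ and $\varepsilon$.
\end{lemma}
\begin{proof}
Let $N=\ell p^m$. For $I\subset\mathbb Z/N$, put
\[
w_I=\tr\bigl(G_0\,\gamma(G_1)\cdots\gamma^{N-1}(G_{N-1})\bigr),
\]
where $G_i=G'-G$ if $i\in I$, and $G_i=G$ otherwise. Then $\tr A'^{\,\ell}-\tr A^\ell=\sum_{I\neq\emptyset}w_I$. Cyclicity of the trace gives $\gamma(w_I)=w_{I+1}$.

Suppose $I\neq\emptyset$ has a stabilizer of order $d$ under translation. Then $\#I\geq d$, so $v(w_I)\geq d\varepsilon/2$. Moreover $w_I\in L_j\otimes E$, where $j=\min(m,v(N/d))\geq m-\log_pd$. The sum over the orbit of $I$ is an integer multiple of $\Tr_{L_j/L}(w_I)=p^jR_0(w_I)$. By Lem.~\ref{lemtrace}(2), its valuation is at least
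\[
m-c_1+(d\varepsilon/2-\log_pd).
\]
The term in parentheses is bounded below for $d\geq1$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thmC}]
Sen weights are unchanged by restriction, so we may assume $L$ is good. Assume $\delta\leq\varepsilon$, and let $m$ be minimal with $\kappa=c_1p^{-m}\leq\delta/10$. Then $p^m=O(\delta^{-1})$, and $m$ is large when $\delta$ is small.

Apply Lem.~\ref{lemdescent}(1) to $\rho$ with $\alpha'=\delta/2$, and then (2) with $\alpha=4\kappa$. After a base change congruent to $1$, the cocycle of $\rho$ is trivial on $G_{L_\infty}$, and $\gamma$ acts by a matrix $G$ over $L_m\otimes E$ with $v(G-1)\geq4\kappa$.

Make the same base change for $\rho'$. The two cocycles still differ by terms of valuation at least $\varepsilon$. Apply (1) to the second cocycle with $\alpha'=3\varepsilon/4$, and then (2) with $\alpha=3\varepsilon/4-\kappa\geq4\kappa$. We obtain a matrix $G'$ over $L_m\otimes E$ for $\rho'$, with
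\[
v(G'-G)\geq3\varepsilon/4-2\kappa\geq\varepsilon/2.
\]

The matrices $A,A'$ of Lem.~\ref{lemneck} give the linear action of $\gamma^{p^m}$ on the two Sen modules. So the Sen operators are $\log A$ and $\log A'$, divided by $p^m\log\chi_p(\gamma)$. Specialize along an $E$-algebra map $L_m\otimes E\to\Qbar$ extending $\sigma$. By Lem.~\ref{lemneck} and Newton's identities, the characteristic polynomials of $A$ and $A'$ differ by a polynomial of valuation at least $m-c_3$, where $c_3=c_2+v(n!)$.

Thus for each eigenvalue $\lambda$ of one matrix there is an eigenvalue $\lambda'$ of the other with $v(\lambda-\lambda')\geq(m-c_3)/n$. For large $m$ this exceeds $1$, and then $v(\log\lambda-\log\lambda')\geq(m-c_3)/n$. The corresponding Sen weights differ by $O(p^{m-m/n})=O(\delta^{-(1-1/n)})$.
\end{proof}

\section{Continuation in a fibre of the Sen map}\label{sec3}

In this section, we show that a point of a Sen fibre can be followed along any bounded deformation of a family of characters.

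\subsection{Torus families}

\begin{defn}\label{deftorus}
Let $Y$ be the open unit polydisc with coordinates $y_1,\dots,y_{nD}$. A continuous representation $\rho_Y:G_K\to\GL_n(\cO[[y]])$ is a \emph{torus family} if, for some finite $L/K$:
\begin{enumerate}
\item for $g\in G_L$, the matrix $\rho_Y(g)$ is diagonal, with entries in $\prod_i(1+y_i)^{\Zp}$;
\item for each $i$ there is $g$ in the inertia group of $L$ such that one entry of $\rho_Y(g)$ is a nonzero $\Zp$-power of $1+y_i$.
\end{enumerate}
We write $\rho_y$ for the specialization at $y\in Y$.
\end{defn}

\begin{lemma}\label{lemlarge}
Let $\delta_k=(p+1)/(2(p-1)p^k)$. For a torus family there is $c_4>0$ such that $\rho_y$ has a Sen weight of absolute value at least $c_4p^k$ whenever $v(y)=\delta_k$.
\end{lemma}
\begin{proof}
Choose $i$ with $v(y_i)=\delta_k$. In the series $\log(1+y_i)$, the term of degree $p^k$ strictly dominates. Hence $|\log(1+y_i)|=p^{k-p^k\delta_k}\geq p^{k-2}$. On the other hand, by Notation~\ref{notabeta}, the logarithm of a character on inertia is bounded by a constant, depending only on $L$, times its largest Sen weight. Now use Def.~\ref{deftorus}(2).
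\end{proof}

\subsection{The continuation principle}

\begin{prop}\label{propcont}
Let $\rho_Y$ be a torus family lifting $\rbar$, and let $B$ be a smooth connected rigid space. Suppose we are given a finite morphism $(y,\pi):\cX\to Y\times B$ and a morphism $\cX\to X_\rbar$, written $x\mapsto\rho_x$. Assume:
\begin{enumerate}
\item every irreducible component of $\cX$ has dimension at least $\dim B+nD$;
\item for each affinoid open $B_0\subset B$ there is $\varepsilon>0$ such that $v(\rho_x(g)-\rho_{y(x)}(g))\geq\varepsilon$ for all $x\in\pi^{-1}(B_0)$ and $g\in G_K$.
\end{enumerate}
Then every irreducible component of the preimage $\cX(P)$ of $X_\rbar(P)$ maps onto $B$.
\end{prop}
\begin{proof}
Fix a connected affinoid open $B_0$. Suppose $x$ lies over $B_0$ and $v(y(x))=\delta_k$. Thm.~\ref{thmC}, applied over $L$, shows that each Sen weight of $\rho_{y(x)}$ is within $O(p^{k(1-1/n)})$ of a Sen weight of $\rho_x$. For $k$ large, Lem.~\ref{lemlarge} then gives a Sen weight of $\rho_x$ of size at least $c_4p^k$. So $x\notin\cX(P)$ once $k$ exceeds a bound depending only on $B_0$ and $P$.

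For such $k$, consider the affinoid
\[
\cX_k=\{x\in\cX(P):\ \pi(x)\in B_0,\ v(y(x))\geq\delta_k\}.
\]
It is finite over the product of $B_0$ with the closed polydisc of radius $p^{-\delta_k}$. By the maximum principle, each $y_i$ has supremum norm strictly less than this radius on $\cX_k$. Hence $\cX_k$ is relatively compact in itself over $B_0$. An affinoid with this property is finite over $B_0$, cf.\ \cite[\S9.6]{BGR}.

Let $Z$ be an irreducible component of $\cX(P)$. Since $\cX(P)$ is cut out by $nD$ equations, $\dim Z\geq\dim B$. If $\pi(Z)$ meets $B_0$, then $Z\cap\cX_k$ is a non-empty open subspace of $Z$ for $k$ large. Its image is a closed analytic subset of $B_0$ of full dimension, hence equals $B_0$. We conclude by joining any two points of $B$ with a chain of connected affinoids.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thmB}(2)]
As $\rbar$ is semisimple, we can write $\rbar=\bigoplus_i\Ind_{G_{K_i}}^{G_K}\bar\chi_i$, where $K_i/K$ is unramified of degree $n_i$. Choose a homomorphism $G_{K_i}\to\Zp^{n_iD}$ which is surjective on inertia. Multiply the Teichm\"uller lift of $\bar\chi_i$ by the universal character of $\Zp^{n_iD}$, induce, and sum over $i$. The result is a torus family, and so a morphism $\iota:Y\to X_\rbar$.

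By hypothesis $X_\rbar$ is an open unit polydisc $B$. Put $\cX=Y\times B$, and map it to $X_\rbar$ by $(y,s)\mapsto\iota(y)+s$. Prop.~\ref{propcont} applies, because the universal lift has integral power series as entries. If $Z$ is an irreducible component of $X_\rbar(P)$, its preimage is isomorphic to $Y\times Z$ and is an irreducible component of $\cX(P)$. So the preimage has a point with $s=0$, and $Z$ meets $\iota(Y)$.
\end{proof}

\section{Obstructed deformation spaces}\label{sec4}

In this section, we construct the finite morphism required by Prop.~\ref{propcont} when the deformation ring may be singular.

\subsection{An equivariant presentation}

\begin{notation}\label{notaDelta}
Let $L/K$ be a finite Galois extension whose group $\Delta$ has order prime to $p$. Assume $q=\#\mu_{p^\infty}(L)\geq3$. Let $L(p)$ be the maximal pro-$p$ extension of $L$ and put $\Pi=\Gal(L(p)/L)$. Fix a splitting $\Gal(L(p)/K)=\Pi\rtimes\Delta$.

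Let $\omega:\Delta\to\mu_{p-1}\subset\Zp^\times$ describe the action on $\mu_q$. Class field theory and the normal basis theorem give
\[
\Pi^{\ab}\simeq\mu_q\oplus\Zp\oplus\Zp[\Delta]^D.
\]
Let $\nu:\Pi\to\Zp$ be the unramified quotient.

Let $F$ be the free pro-$p$ group on $a$, $b$ and the symbols $d(g_i)$, for $d\in\Delta$ and $1\leq i\leq D$. Let $\Delta$ permute these symbols, fix $b$, and act on $a$ by $d(a)=a^{\omega(d)}$. Let $F'\subset F$ be generated by the $d(g_i)$. Call $x\in F$ an \emph{$\omega$-element} if $d(x)=x^{\omega(d)}$ for all $d$.
\end{notation}

We use two standard facts. First, an equivariant homomorphism out of a free pro-$p$ group lifts equivariantly along any equivariant surjection of pro-$p$ groups. Indeed, the semidirect product with $\Delta$ has $p$-cohomological dimension at most one, and complements of a normal Sylow subgroup are conjugate. In particular $\omega$-elements lift to $\omega$-elements.

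Second, put $F_1=F$ and $F_{i+1}=F_i^q[F_i,F]$, and let $\mathcal U$ be the pro-$p$ group of automorphisms of $F$ which are trivial on $F/F_2$. If
\begin{equation}\label{eqstandard}
r_0=x_1^q[x_1,x_2][x_3,x_4]\cdots[x_{2h-1},x_{2h}]
\end{equation}
for a basis $(x_i)$ of $F$, then \emph{$\mathcal U$ acts transitively on $r_0F_3$}. This is the successive approximation step in Demushkin's theorem for $q\neq2$; see \cite[Prop.~5 and the proof of Thm.~3]{Lab67}.

The next proposition is a variant of the equivariant presentations of \cite{JW82,Boc00}. We prove it in the form we need.

\begin{prop}\label{proppres}
There is an equivariant surjection $F\to\Pi$, whose kernel is normally generated by an $\omega$-element $r$, such that:
\begin{enumerate}
\item $r$ and $[F',F']$ generate the same normal subgroup as $a^q[a,b]$ and $[F',F']$;
\item $\nu(b)$ is a unit.
\end{enumerate}
If $\Delta=1$, one can take $r=a^q[a,b][g_1,g_2]\cdots[g_{D-1},g_D]$.
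\end{prop}
\begin{proof}
Step 1 (the relation modulo $F_3$). Lift the description of $\Pi^{\ab}$ to an equivariant surjection $F\to\Pi$, with $a$ mapping to a generator of $\mu_q$. By local duality, the kernel has one normal generator, and the cup product on $H^1(\Pi,\mathbb F_p)$ is non-degenerate. The image of the kernel in $F^{\ab}$ is generated by $a^q$. Lift this generator to an $\omega$-element $r$ of the kernel. Then $r$ is a normal generator.

Put $V=F/F_2$. The class of $a^{-q}r$ in $\wedge^2V\subset F_2/F_3$ is non-degenerate, and $\Delta$ acts on it through $\omega$. Let $\langle\ ,\ \rangle$ be the associated alternating form on $V$. The functionals $\langle a,\cdot\rangle$ and $\nu$ on $V$ are $\Delta$-invariant and nonzero modulo $p$. Hence both take unit values on some $b_1\in V^\Delta$. The orthogonal complement $V'$ of $a$ and $b_1$ is isomorphic to $(\mathbb Z/q)[\Delta]^D$, by cancellation.

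Rescale $b_1$ suitably. Precompose $F\to\Pi$ with an equivariant automorphism which fixes $a$, sends $b$ to a lift of $b_1$, and sends the $g_i$ to lifts of a basis of $V'$. Now (2) holds, and
\[
r\equiv a^q[a,b]\,r'\pmod{F_3}\qquad\text{with }r'\in[F',F'].
\]
A symplectic basis of $V'$ shows that $rF_3$ contains a word of the form \eqref{eqstandard}.

Step 2 (coprime action). Let $N$ be the normal subgroup generated by $a^q[a,b]$ and $[F',F']$. It is $\Delta$-stable, since the relation $b^{-1}ab=a^{1-q}$ implies the same relation for all powers of $a$. The class of $r$ in $F_2/F_3$ lies in the image of $N$, so it lifts to an $\omega$-element $r_1\in N$. If $\Delta=1$, we take the $g_i$ to be a symplectic basis and $r_1$ to be the standard word.

Let $\Delta$ act on the set $rF_3$ by $x\mapsto d(x)^{1/\omega(d)}$. This is compatible with its conjugation action on $\mathcal U$, and it fixes $r$ and $r_1$. So $\{u\in\mathcal U:u(r_1)=r\}$ is a non-empty $\Delta$-stable coset of a pro-$p$ group. Since $p\nmid\#\Delta$, it has a fixed point. Precomposing with this fixed point, we may assume $r=r_1\in N$, and (2) is preserved.

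Modulo the normal closure of $[F',F']$, the group $N$ has one normal generator. The element $r$ generates the image of $N$ in $F^{\ab}$, so it too is such a generator. This is (1).
\end{proof}

\subsection{A finite projection}

\begin{construction}\label{consproj}
Let $\rho_0:\Delta\to\GL_n(\cO)$ be a representation by monomial matrices, with reduction $\rbar$. Let $R^\Delta$ classify the lifts of $\rbar$ to $\Pi\rtimes\Delta$ which equal $\rho_0$ on $\Delta$, and let $X^\Delta$ be its generic fibre. Any lift of $\rbar$ to $G_K$ is conjugate to a point of $X^\Delta$ by a matrix congruent to $1$. So it is $\sim$-equivalent to such a point.

A point of $X^\Delta$ is a tuple of matrices $(a,b,g_1,\dots,g_D)$, all congruent to $1$, such that $a$ is an $\omega$-element, $b$ commutes with $\rho_0$, and $r=1$. The formal scheme of $\omega$-elements is formally smooth by the lifting property, and $r$ takes values in it. So the equation $r=1$ imposes at most as many conditions as there are parameters in $a$. If $z$ is the dimension of the centralizer of $\rho_0$, it follows that
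\begin{equation}\label{eqdim}
\text{every irreducible component of $X^\Delta$ has dimension at least }z+n^2D.
\end{equation}

Let $y$ denote the $nD$ diagonal entries of the $g_i-1$, and $s$ their off-diagonal entries. If $s=0$, all the $d(g_i)$ are diagonal. By Prop.~\ref{proppres}(1),
\[
R^\Delta/(s)=R_H[[y]],
\]
where $R_H$ classifies the pairs $(a,b)$ as above with $b^{-1}ab=a^{1-q}$. Let $X_H$ be the generic fibre of $R_H$.

Setting $a=b=1$ gives a torus family $\rho_Y$. Indeed, its restriction to $\Pi$ factors through $\Pi^{\ab}/\langle a,b\rangle=F'^{\,\ab}$, onto which inertia surjects by Prop.~\ref{proppres}(2).
\end{construction}

\begin{lemma}\label{lemdimH}
We have $\dim R_H/\varpi\leq z$.
\end{lemma}
\begin{proof}
Over a domain quotient of $R_H/\varpi$, the eigenvalues of $a$ are permuted by $\lambda\mapsto\lambda^{1-q}$. They are thus roots of unity congruent to $1$, hence equal to $1$. So $a^{p^k}=1$ if $p^k\geq n$.

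The group $\mathbb Z/p^k\rtimes\Delta$ has a cyclic Sylow $p$-subgroup. It therefore has finitely many $n$-dimensional representations over $\Fbar$ up to isomorphism. So the possible $a$ form finitely many orbits under the centralizer of $\rbar$. For given $a$, the possible $b$ lie in one coset of the stabilizer of $a$. Hence the variety of pairs has dimension at most $z$.
\end{proof}

Choose $t_1,\dots,t_z$ in the maximal ideal of $R_H$ such that $R_H/(\varpi,t)$ is Artinian, and lift them to $R^\Delta$. Let $B$ be the open unit polydisc with coordinates $(s,t)$.

\begin{prop}\label{propfirst}
Every irreducible component of a Sen fibre in $X^\Delta$ meets $\{s=0\}=Y\times X_H$. For any integer $N\geq1$, the same holds for Sen fibres in the open subspace $\{v(s)\geq N\}$.
\end{prop}
\begin{proof}
The ring $R^\Delta/(\varpi,y,s,t)$ is Artinian, so $X^\Delta\to Y\times B$ is finite. Condition (1) of Prop.~\ref{propcont} is \eqref{eqdim}.

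A fixed power of each entry of $a-1$ and $b-1$ lies in the ideal $(\varpi,s,t)$. So over an affinoid of $B$, the valuations of $a-1$, $b-1$ and $s$ have a positive lower bound. This gives condition (2) on generators, hence on the whole group. Now apply Prop.~\ref{propcont} over $B$, or over its subspace $\{v(s)\geq N\}$.
\end{proof}

\subsection{The two remaining generators}

\begin{construction}\label{consadapted}
We now specify the basis for $\rho_0$. Let $\Delta_1=\ker\omega$, and write $\Ind$ for induction from $\Delta_1$ to $\Delta$. Since $\Delta/\Delta_1$ is cyclic, Clifford theory shows that $\Ind U$ is multiplicity free for irreducible $U$. Two such inductions have no common constituent unless the inducing representations are conjugate. Decompose
\[
\cO^n=W_0\oplus\bigoplus_k\Ind U_k,
\]
where the $U_k$ are absolutely irreducible and $W_0$ has no nonzero summand of the form $\Ind U$.

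As $L/K$ is tame, $\Delta$ and $\Delta_1$ are metacyclic, so their representations are monomial. We can therefore choose a basis in which $\rho_0$ is monomial and each $d(U_k)$ is spanned by basis vectors. If $\Delta=1$, the standard basis will do.
\end{construction}

\begin{lemma}\label{lemH}
Let $(a,b)\in X_H$ with $a^q$ unipotent. Then a finite chain of images of smooth connected rigid spaces in $X_H$ joins $(a,b)$ to a point $(a',1)$ with $a'$ diagonal.
\end{lemma}
\begin{proof}
Step 1 (semisimplification). Filter $\cO^n$ by saturated submodules which are stable under $a$, $b$ and $\Delta$, and whose graded pieces are absolutely irreducible after inverting $p$. Split the filtration $\Delta$-equivariantly. Conjugation by the corresponding cocharacter extends to the closed unit disc, and it joins $(a,b)$ to the associated graded pair.

Step 2 (one graded piece $U$). The fixed space of $a^q$ in $U$ is nonzero and stable, so $a^q=1$ on $U$. Then $b$ commutes with $a$ and $\Delta$, hence is a scalar, and we move it to $1$.

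Suppose $a\neq1$ on $U$. The eigenvalues of $a$ form one $\Delta$-orbit, with stabilizer $\Delta_1$. So $U[1/p]=\Ind U'[1/p]$, where $U'$ is a $\Delta_1$-lattice in an eigenspace, and $U'[1/p]$ is irreducible. Hence the group $S$ of $\Delta$-automorphisms of $U[1/p]$ is a torus. Since $p\nmid\#\Delta$, it acts transitively on $\Delta$-stable lattices. Choose $\tau\in S$ with $U=\tau(\Ind U')$.

The domain $\{\tau'\in S:v(\tau'a\tau'^{-1}-1)>0\}$ is defined by strict monomial inequalities, so it is smooth and connected. It contains $1$ and $\tau$. After conjugating along it, we have $U=\Ind U'$, with $a$ scalar on each $d(U')$.

Step 3 (choice of basis). Now $\cO^n=W\oplus\bigoplus_j\Ind U_j'$, where $a$ is trivial on $W$ and scalar on each $d(U'_j)$. By the condition on $W_0$, each conjugacy class occurs among the $U'_j$ at most as often as among the $U_k$. So some $\Delta$-automorphism of $\cO^n$ carries the $d(U'_j)$ to summands of the form $d'(U_k)$, and carries $W$ to the sum of the remaining summands. It makes $a$ diagonal. Finally, the $\Delta$-automorphisms of $\cO^n$ are points of a smooth connected affinoid group, which acts on $X_H$ by conjugation.
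\end{proof}

\begin{cor}\label{corH}
A point $(y,a,b)\in Y\times X_H$ with $a^q$ unipotent is $\sim$-equivalent to a point $(y',a',1)$ with $a'$ diagonal and $a'^{\,q}=1$. The latter representation is monomial.
\end{cor}
\begin{proof}
For each member $\Omega\to X_H$ of the chain, apply Prop.~\ref{propcont} with $B=\Omega$ and $\cX=Y\times\Omega$. Condition (2) follows from the maximum principle for $a-1$ and $b-1$. At the end point, $\Pi$ acts by diagonal matrices and $\Delta$ by monomial ones.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thmB}(1)]
We may assume $n\geq2$, so $p$ is odd. The image of $\rbar$ is conjugate into $(\Fbar^\times)^n\rtimes S_n$, so its order is prime to $p$. Let $L$ be obtained from the field cut out by $\rbar$ by adjoining $\mu_p$. After conjugation, $\rbar$ is the reduction of a representation $\rho_0$ as in Construction~\ref{consadapted}.

By Prop.~\ref{propfirst}, any lift of $\rbar$ is $\sim$-equivalent to a point $(y,a,b)\in Y\times X_H$. The eigenvalues of $a$ are roots of unity of $p$-power order, and they are permuted by $\lambda\mapsto\lambda^{1-q}$. The orbits have $p$-power size at most $n<p$. Hence $\lambda^q=1$ for each eigenvalue, and Cor.~\ref{corH} applies.
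\end{proof}

For small $p$, we control the eigenvalues of $a$ by starting close to the trivial representation.

\begin{prop}\label{proppot}
Let $p$ be arbitrary, $\mu_{2p}\subset L$ and $N=n(v(n!)+2)$. Use Construction~\ref{consproj} with $K=L$. If $\rho:G_L\to\GL_n(\Zbar)$ is trivial modulo $p^N$, then $\rho$ is $\sim$-equivalent to a diagonal representation with $b=1$ and $a^q=1$.
\end{prop}
\begin{proof}
Consider any point with $v(s)\geq N$. There $b^{-1}ab\equiv a^{1-q}\pmod{p^N}$. Compare characteristic polynomials: the map $\lambda\mapsto\lambda^{1-q}$ preserves the set of eigenvalues of $a$ modulo $p^{N/n}$. It is injective on principal units modulo $p^{N/n}$, so it permutes this set.

Since $(1-q)^{n!}-1\in q\,n!\,\Zp^\times$, each eigenvalue $\mu$ of $a^q$ satisfies $v(\mu^{n!}-1)\geq v(n!)+2$. So $\mu$ is congruent modulo $p^2$ to a root of unity of $p$-power order. In particular, either $v(\mu-1)\geq2$ or $v(\mu-1)\leq1$.

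It follows that the condition ``$v(\mu-1)\geq2$ for all $\mu$'' is open and closed on $\{v(s)\geq N\}$. It holds at $\rho$, and hence at the point of $Y\times X_H$ supplied by Prop.~\ref{propfirst}. At that point the $\mu$ are roots of unity, so they equal $1$. Now apply Cor.~\ref{corH}.
\end{proof}

\section{Exchanging Sen weights}\label{sec5}

In this section, we connect sums of characters which have the same Sen polynomial. We first find cocycles with large Sen operators, and then use them in an implicit function argument.

\begin{notation}
Let $L$ be good (Notation~\ref{notagood}), and from now on let $D=[L:\Qp]$. We use the presentation of $\Pi$ in Prop.~\ref{proppres} with $\Delta=1$. The cyclotomic character is the dualizing character of $\Pi$. So \cite[Thm.~4]{Lab67} gives
\[
\chi_p(a)=\chi_p(g_i)=1,\qquad \chi_p(b)=(1-q)^{-1}.
\]
We take $\gamma$ to be the image of $b$. Put $A=\Pi^{\ab}/\langle a,b\rangle\simeq\Zp^D$. Extend each $\sigma:L\to\Qbar$ to $L_\infty$.
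\end{notation}

\subsection{Large resolvents}

\begin{construction}
Let $\Pi_m=\Gal(L(p)/L_m)$. It is generated by $b^{p^m}$ and by the conjugates $b^kab^{-k}$ and $b^kg_ib^{-k}$, for $0\leq k<p^m$. The relation shows that the conjugates of $a$ are torsion in $\Pi_m^{\ab}$. Since $\Pi_m^{\ab}$ has rank $Dp^m+1$, the other generators form a basis modulo torsion.

Let $\phi_{i,k}:\Pi_m\to\Zp$ be the coordinate dual to $b^kg_ib^{-k}$. There are $\beta_i\in L_m$ such that
\[
\phi_{i,k}(u)=\Tr_{L_m/\Qp}\bigl(\gamma^k(\beta_i)\log u\bigr),\qquad u\in\cO_{L_m}^\times.
\]
For a character $\xi$ of $\Gal(L_m/L)$, define a $D\times D$ matrix of resolvents by
\[
M(\xi)_{\sigma,i}=\sum_{k=0}^{p^m-1}\xi(\gamma)^k\,\sigma(\gamma^k\beta_i).
\]
\end{construction}

The following is an application of the classical relation between resolvents and discriminants.

\begin{lemma}\label{lemres}
There is $c_5>0$ such that for every $m$, some character $\xi$ of $\Gal(L_m/L)$ satisfies
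\[
|\det M(\xi)\cdot\det M(\xi^{-1})|\geq c_5\,p^{mD}.
\]
\end{lemma}
\begin{proof}
Let $(u_j)$ be a $\Zp$-basis of the principal units of $L_m$ modulo torsion. These units form the kernel of the surjection $\nu:\Pi_m^{\ab}\to\Zp$. Hence the matrix $(\phi_{i,k}(u_j))$ has cokernel $\Zp/\nu(b^{p^m})$, of order $p^m$. With $\tau$ running over the embeddings of $L_m$, this says
\[
|\det(\tau\gamma^k\beta_i)|\cdot|\det(\tau\log u_j)|=p^{-m}.
\]

The logarithm locally preserves Haar measure, so $\log\cO_{L_m}^\times$ has volume at most that of $\cO_{L_m}$. By Lem.~\ref{lemtrace}(1),
\[
|\det(\tau\log u_j)|\leq|\operatorname{disc}(L_m/\Qp)|^{1/2}\leq p^{-Dp^m(m-c_1)/2}.
\]
The group determinant formula gives $\det(\tau\gamma^k\beta_i)=\pm\prod_\xi\det M(\xi)$. Therefore
\[
\prod_\xi|\det M(\xi)\det M(\xi^{-1})|\geq p^{Dp^m(m-c_1)-2m}.
\]
There are $p^m$ factors, and we take the largest.
\end{proof}

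\subsection{A family of rank two}

\begin{prop}\label{propswap}
Let $\chi_1,\chi_2,\psi$ be characters of $A$ such that $\chi_1\oplus\chi_2$ and $\chi_1\psi\oplus\chi_2\psi^{-1}$ have the same Sen polynomial. Then there are finite order characters $\xi_1,\xi_2$ of $\Pi$ such that
\[
\chi_1\xi_1\oplus\chi_2\xi_2\ \sim\ \chi_1\psi\xi_1\oplus\chi_2\psi^{-1}\xi_2.
\]
\end{prop}
\begin{proof}
Let $Y$ be the space of pairs of characters of $A$. It is an open polydisc of dimension $2D$, and a group under multiplication of characters. Let $Y_k$ be the affinoid subgroup $\{v(y)\geq p^{-k}\}$. The two given pairs define points $y',y''$ of some $Y_{k_0}$. Let $P$ be their Sen polynomial. We will choose $k\geq k_0$ first, and then $m$ large in terms of $k$. Let $\xi$ be given by Lem.~\ref{lemres}.

Step 1 (the family). Put $N=2v(q)+1$. For $y\in Y_k$ and $D$-tuples $s^+,s^-$ with $v(s^\pm)\geq N$, set
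\[
b=\diag(\xi(\gamma),1),\qquad
g_i=\diag(1+y_{i1},1+y_{i2})\begin{pmatrix}1&s_i^+\\0&1\end{pmatrix}\begin{pmatrix}1&0\\s_i^-&1\end{pmatrix}.
\]
The product $w=[g_1,g_2]\cdots[g_{D-1},g_D]$ is congruent to $1$ modulo $p^N$. For $a=1+x$, the expression $a^q[a,b]-1$ is an integral power series in $x$. Its linear term multiplies the entries of $x$ by $q$ or by $q-1+\xi(\gamma)^{\pm1}$, and these numbers have valuation at most $v(q)$. By Hensel's lemma, the equation $a^q[a,b]w=1$ has a unique solution with $v(x)\geq v(q)+1$, and it is analytic in $(y,s^+,s^-)$.

We obtain a family $\rho(y,s^+,s^-)$, congruent to $\rho(y,0,0)$ modulo $p$. Since $\det(a)^q=1$ and $v(a-1)\geq2$, we have $\det a=1$. So the determinant of the family does not depend on $s^\pm$. If $s^+=0$ or $s^-=0$, uniqueness shows that $a$ is unipotent and triangular. The representation is then triangular, with the same diagonal as $\rho(y,0,0)$. Hence the functions
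\[
V_\sigma(y,s^+,s^-)=\det\Theta_\sigma(y,s^+,s^-)-\det\Theta_\sigma(y,0,0)
\]
vanish when $s^+=0$ or $s^-=0$.

Step 2 (upper bound). The Sen weights of $\rho(y,0,0)$ are bounded on $Y_k$, independently of $m$. Apply Thm.~\ref{thmC} with $n=2$, $\varepsilon=1$ and $\delta=p^{-m}$. For $m$ large in terms of $k$, it gives
\begin{equation}\label{equpper}
|V_\sigma|\leq c_6\,p^m,
\end{equation}
where $c_6$ is independent of both $k$ and $m$.

Step 3 (lower bound at the origin). Take $y=0$ and work modulo $(s^+,s^-)^2$. Then $w=1$ and $a=1$. The restriction of the family to $\Pi_m$ has diagonal entries $1$ and off-diagonal entries $\sum_{i,j}\xi(\gamma)^{\pm j}s_i^\pm\phi_{i,j}$. By Notation~\ref{notabeta}, to first order $\Theta_\sigma$ is off-diagonal, with entries $(M(\xi^{\pm1})s^\pm)_\sigma$. Therefore
\[
V_\sigma(0,s^+,s^-)\equiv-(M(\xi)s^+)_\sigma\,(M(\xi^{-1})s^-)_\sigma\pmod{(s^+,s^-)^3}.
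\]
Choose $e\in\Zbar^D$ at which every row of $M(\xi)$ attains its norm. Then $\prod_\sigma|(M(\xi)e)_\sigma|\geq|\det M(\xi)|$. Define a matrix $f(y)$ and a function $h(y)$ by
\[
f(y)_{\sigma,j}=\text{the coefficient of $\theta s_j^-$ in }V_\sigma(y,\theta e,s^-),\qquad h=p^{mD}\det f.
\]
Use \eqref{equpper}, the Cauchy estimates and Lem.~\ref{lemres}. On $Y_k$ we get
\begin{equation}\label{eqh}
|f|\leq c_7\,p^m,\qquad|h|\leq c_7^D,\qquad|h(0)|\geq c_5,
\end{equation}
with $c_7$ independent of $k$ and $m$.

Step 4 (lower bound at the given points). Put $H(y)=h(yy')h(yy'')$. The supremum norm on $Y_{k_0}$ is multiplicative and translation invariant, so $H$ has norm at least $c_5^2$ there. Let $\omega_k(T)=(1+T)^{p^k}-1$. Weierstrass division on $Y_k$ gives
\[
H=H_0+\sum_{i,j}\omega_k(y_{ij})H_{ij},\qquad|H_{ij}|\leq p\,c_7^{2D},
\]
where $H_0$ is a polynomial of degree less than $p^k$ in each variable.

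The norm of $\omega_k(y_{ij})$ on $Y_{k_0}$ tends to zero as $k\to\infty$. We now fix $k$, independently of $m$, so that the sum has norm less than $c_5^2$ on $Y_{k_0}$. Then $H_0$ has norm at least $c_5^2$ there. The $p^k$-torsion points of $Y$ lie in $Y_k$, and $H=H_0$ at these points. By Fourier inversion, one of them, say $\eta$, satisfies $|H(\eta)|\geq c_5^2p^{-2Dk}$. By \eqref{eqh} there is $c_8\in p^{\mathbb Z}$, independent of $m$, with
\[
|h(\eta y')|\geq c_8,\qquad|h(\eta y'')|\geq c_8.
\]

Step 5 (the path). Let $Y'\subset Y_k$ be the locus where the product of the two characters is the same as at $\eta y'$. It is a closed polydisc, and it contains $\eta y''$. Put $\Omega=\{y\in Y':|h(y)|\geq c_8\}$. This affinoid is connected, because $|h|$ does not decrease along the standard path from a Berkovich point of $Y'$ to the Gauss point. By \eqref{eqh} and Cramer's rule, $|f^{-1}|\leq c_9p^{-m}$ on $\Omega$, with $c_9$ independent of $m$.

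The traces of the Sen operators are constant over $Y'$. Hence $\rho(y,\theta e,s^-)$ has Sen polynomial $P$ if and only if
\begin{equation}\label{eqsolve}
V(y,\theta e,s^-)=Q(y),\qquad\text{where }Q_\sigma(y)=P_\sigma(0)-\det\Theta_\sigma(y,0,0).
\end{equation}
The function $Q$ is bounded independently of $m$, and it vanishes at $\eta y'$ and $\eta y''$. Write
\[
V(y,\theta e,s^-)=\theta\bigl(f(y)s^-+W(y,\theta,s^-)\bigr).
\]
Every monomial of $W$ involves $s^-$ and has degree at least two in $(\theta,s^-)$.

By \eqref{equpper} and the bound on $f^{-1}$, we can fix a small $\theta\neq0$, independent of $m$, such that $s^-\mapsto f^{-1}W$ is a strict contraction of the ball $|s^-|\leq|\theta|$ in $\cO(\Omega)^D$. For $m$ large, $\theta^{-1}f^{-1}Q$ lies in this ball. So \eqref{eqsolve} has a unique solution $s^-(y)$ in the ball. It is analytic on $\Omega$, and it vanishes wherever $Q$ does.

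Thus $\rho(\eta y',\theta e,0)\sim\rho(\eta y'',\theta e,0)$. Both are triangular, and scaling $s^+$ to zero joins them to $\rho(\eta y',0,0)$ and $\rho(\eta y'',0,0)$ with constant Sen polynomial. These are the two representations in the statement, with $(\xi_1,\xi_2)=(\xi,1)\cdot\eta$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Thm.~\ref{thmA}]
The Sen polynomial is unchanged by restriction to an open subgroup, which gives one implication. Conversely, suppose $P_\rho=P_{\rho'}$.

Write $\approx$ for the relation ``$\sim$ after a finite extension''. Restriction and direct sum with a fixed representation define morphisms of deformation spaces which send Sen fibres into Sen fibres. So $\approx$ is an equivalence relation compatible with direct sums. Twisting a summand by a finite order character does not change the $\approx$-class.

Choose a good $L\supset K$ over which $\rho$ and $\rho'$ are trivial modulo $p^N$, with $N$ as in Prop.~\ref{proppot}. That proposition gives
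\[
\rho\approx\chi_1\oplus\dots\oplus\chi_n,\qquad\rho'\approx\chi_1'\oplus\dots\oplus\chi_n',
\]
where the $\chi_j$ and $\chi'_j$ are characters of $A$.

Inertia surjects onto $A$. So by Notation~\ref{notabeta}, the Sen weights of a character $\chi$ of $A$ are obtained from $(\log\chi(g_i))_i$ by an invertible linear map. Consequently every $D$-tuple of weights occurs, and a character of $A$ with all weights zero has finite order.

For each $\sigma$, the $\sigma$-weights of the $\chi'_j$ are a permutation of those of the $\chi_j$. Given $\sigma$ and $i\neq j$, choose a character $\psi$ of $A$ whose $\sigma$-weight is that of $\chi_j/\chi_i$ and whose other weights vanish. By Prop.~\ref{propswap},
\[
\chi_i\oplus\chi_j\approx\chi_i\psi\oplus\chi_j\psi^{-1}.
\]
This exchanges the $\sigma$-weights of $\chi_i$ and $\chi_j$ and changes no other weight. After finitely many exchanges, $\chi_j$ and $\chi'_j$ have the same weights for every $j$. Each ratio $\chi_j/\chi_j'$ then has finite order, and so $\rho\approx\rho'$.
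\end{proof}

\end{document}
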